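\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Bell}{\boldsymbol{\ell}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Effective Divergence\\ for Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almagor, Chapman, Hosseini, Ouaknine, and Worrell proved that one can decide
divergence, and compute lower bounds on the rate of divergence, in polynomial
time for rational linear recurrence sequences of order at most~5 and for simple
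ones of order at most~8. We give a short proof of the full theorem. The
zero-dimensionality lemmas and semialgebraic growth estimates of the original
argument are replaced by Taylor's formula and one explicit polynomial of degree
at most four.
\end{abstract}

\section{Introduction}

Linear recurrence sequences (LRS) govern the behaviour of linear loops, Markov
chains, and many other discrete systems; see~\cite{survey} for a survey of the
associated decision problems. Two basic questions about such a sequence are
whether it tends to infinity and, if so, how quickly. This paper gives a short
proof of the theorem of Almagor et al.~\cite{ACHOW} that answers both questions
at low orders.

We begin with some terminology. A \emph{rational LRS of order $k$} is a sequence
$\uu=\langle u_n\rangle_{n=1}^\infty$ specified by rational numbers
$u_1,\dots,u_k$ and $a_1,\dots,a_{k+1}$ through
\[
  u_{n+k}=a_1u_{n+k-1}+\dots+a_ku_n+a_{k+1}.
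\]
It is \emph{homogeneous} if $a_{k+1}=0$. Its \emph{characteristic roots} are the
zeros of $\chi(x)=x^k-a_1x^{k-1}-\dots-a_k$. It is \emph{simple} if $\chi$ has
no repeated zero, and \emph{degenerate} if two distinct zeros have a root of
unity as their quotient. The \emph{dominant modulus} $\rho$ is the largest
$|\gamma|$ such that $\gamma^n$ actually occurs in the closed form of $u_n$. We
say that $\uu$ \emph{diverges} if $u_n\to+\infty$.

Evertse~\cite{Eve} and van der Poorten and Schlickewei~\cite{PS} showed that a
non-degenerate LRS with $\rho>1$ satisfies $|u_n|\ge\rho^{(1-\varepsilon)n}$ for
every $\varepsilon>0$ and all large $n$, but their proofs give no threshold.
Recent preprints of Baccetti~\cite{Bac} and of He and Jian~\cite{HJ}, building
on work of OpenAI on Vojta's conjecture, obtain computable thresholds for
estimates of this type. These estimates still lose an exponential factor, and
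they come with no bound on the running time. Effective bounds of the finer form
$|u_n|\ge a\rho^n/n^d$ go back to Mignotte~\cite{Mig} and Shorey and
Stewart~\cite{SS}, whose results cover non-degenerate homogeneous integer
sequences of order at most~3. For divergence to $+\infty$, the main result
of~\cite{ACHOW} goes further:

\begin{tcolorbox}
For rational LRS of order at most $5$, and for simple rational LRS of order at
most $8$, whether homogeneous or not, a polynomial-time algorithm
\begin{itemize}
\item determines whether the sequence diverges; and
\item if it does, returns a lower bound $a\rho^n/n^d$ (or $an^d$ when $\rho=1$)
      together with an index beyond which the bound holds.
\end{itemize}
\end{tcolorbox}

Theorem~\ref{thm:main} is the precise statement. Its hard case concerns a sum
$f_n=A+\sum_{j\le3}\re(c_j\lambda_j^n)$, with $|\lambda_j|=1$, whose infimum is
zero. One must show that $f_n$ is nevertheless eventually bounded below by an
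inverse polynomial. The proof in~\cite{ACHOW}, which is the only earlier proof
we know of, follows Ouaknine and Worrell~\cite{OWsimple}. It regards $f_n$ as
the value of a function on a torus, shows by two zero-dimensionality lemmas that
this function has finitely many zeros, and describes the zeros by quantifier
elimination. Baker's theorem keeps the orbit away from them. Finally, a
quantitative version of the growth bound for semialgebraic
functions~\cite[Prop.~2.6.2]{BCR} turns distance from the zeros into a lower
bound on $f_n$.

We never examine the zeros. Wherever a nonnegative function with bounded second
derivative is close to zero, so is its first derivative. This supplies enough
approximate equations to eliminate all variables but one by hand. The outcome is
an explicit nonzero Laurent polynomial $R$ in one variable, and a number $\mu$,
with
\[
  R(\mu^n)=O\bigl(\sqrt{f_n}\bigr).
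\]
Baker's theorem then applies to each linear factor of $R$. The same argument
works when the infimum is positive, so the infimum is never computed. Real
algebraic geometry is needed only to decide one existential sentence for each
subsequence that we consider.

The use of the torus and of the theorems of Baker, Kronecker, and Masser comes
from~\cite{OWlow,OWsimple,OWult}, as does the division into cases by the number
of multiplicative relations. Our approximate equations are a quantitative form
of the Lagrange conditions at the minima studied in~\cite{OWsimple}, and they
follow from an inequality of Glaeser~\cite{Gla}. The use of Dirichlet's theorem
for double roots is from~\cite{ACHOW}. No lemma of these papers on LRS is
assumed. Some estimate of Baker's type is unavoidable: with $\lambda=(3+4i)/5$
and $\zeta=(5+12i)/13$, the bound for the order-3 sequence
$u_n=5^n|\lambda^n-\zeta|^2$ says exactly that
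$|\lambda^n-\zeta|\ge n^{-O(1)}$ for large $n$.

\section{Preliminaries}

Throughout, $\uu$ has order $k\le9$ and bit length $\|\uu\|\ge2$. We write
$\poly$ for a quantity $\|\uu\|^{O(1)}$. All implied constants are absolute and
effective, and we make no attempt to optimise them. A bound of the form $\poly$
or $2^{\pm\poly}$ can thus be written down in binary in polynomial time, from
$\|\uu\|$ alone. We call an algebraic number \emph{tame} if its degree is $O(1)$
and its absolute logarithmic height is at most $\poly$.

\subsection{Linear Recurrence Sequences}

An \emph{exponential polynomial} is a finite sum $\sum_\gamma P_\gamma(n)\gamma^n$
with distinct nonzero \emph{bases} $\gamma$ and nonzero polynomials $P_\gamma$.
Such a representation is unique, so $P_{\bar\gamma}=\overline{P_\gamma}$ when
the sum is real. Bases of largest modulus are \emph{dominant}. The \emph{weight}
of a base $\gamma$ is $\deg P_\gamma+1$ if $\gamma\ne1$, and $\deg P_1$ if
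$\gamma=1$. This convention lets us treat homogeneous and inhomogeneous
recurrences together in the following standard reduction.

\begin{proposition}\label{prop:split}
There is an effective absolute constant $L$ such that, for $0\le r<L$, the
sequence $v_n=u_{Ln+r}$ $(n\ge1)$ is an exponential polynomial with tame bases
and coefficients, computable in polynomial time, for which:
\begin{enumerate}
\item[(a)] the weights of the bases add up to at most $k$;
\item[(b)] if $\uu$ is simple, then $P_\gamma$ is constant for every base
           $\gamma\ne1$;
\item[(c)] the bases and their moduli generate a torsion-free multiplicative
           group.
\end{enumerate}
\end{proposition}

\begin{proof}
Subtracting consecutive instances of the recurrence gives a homogeneous
recurrence with characteristic polynomial $(x-1)\chi(x)$. Hence, for $n>k$,
$u_n$ is an exponential polynomial satisfying (a) and (b). Its coefficients
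solve a linear system of bounded size, so they are tame and computable in
polynomial time (see Section~\ref{sec:tools}).

The roots of $\chi$ and their moduli generate a field $K$ of degree at most
$2^9\cdot9!$. Let $L>9$ be a common multiple of the orders of all roots of unity
of at most this degree. The group $\{x^L:x\in K^\times\}$ is torsion-free: if
$x^L$ is a root of unity then so is $x$, and therefore $x^L=1$. Now
$v_n=\sum_\gamma\gamma^rP_\gamma(Ln+r)(\gamma^L)^n$. Collect equal bases and
discard zero terms. Then (c) holds, and (a) and (b) persist.
\end{proof}

\subsection{Mathematical Tools}\label{sec:tools}

\paragraph{Algebraic Numbers.}
We use the following textbook facts about the height $h$~\cite[Ch.~1]{BG}. We
have $h(\alpha^n)=|n|h(\alpha)$ and $h(\alpha\beta)\le h(\alpha)+h(\beta)$. A
root of a nonzero polynomial has height at most $\log2$ plus the sum of the
heights of the coefficients. Tameness is preserved by a bounded number of field
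operations, conjugations, and square roots. A nonzero $\alpha$ of degree $D$
satisfies $\bigl|\log|\alpha|\bigr|\le Dh(\alpha)$, so
\[
  2^{-\poly}\le|\alpha|\le2^{\poly}\qquad\text{for tame }\alpha\ne0 .
\]
In bounded degree, the heights of nonzero numbers other than roots of unity have
an effective positive lower bound. Lastly, arithmetic and comparisons with tame
numbers take polynomial time~\cite{Coh}.

We use Baker's theorem in a version due to Matveev~\cite{Mat}. The statement
below is the case of two numbers in~\cite[Thm.~9.4]{BMS}, with $A_1=A_2=DH+\pi$.

\begin{theorem}[Baker, Matveev]\label{thm:baker}
Let $\alpha,\beta\ne0$ lie in a number field of degree at most $D$ and have
height at most $H$, where $H\ge1$. If $n\ge2$ and $\alpha^n\beta\ne1$, then
$|\alpha^n\beta-1|\ge n^{-O(D^5H^2)}$.
\end{theorem}

\begin{lemma}\label{lem:laurent}
Let $\mu$ be tame, of modulus $1$, and not a root of unity. Let $R\ne0$ be a
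Laurent polynomial with $O(1)$ terms, tame coefficients, and exponents of
magnitude at most $\poly$. Then $|R(\mu^n)|\ge n^{-\poly}$ for all $n\ge\poly$.
\end{lemma}

\begin{proof}
Factorising $R$ gives $|R(\mu^n)|=|b|\prod_\zeta|\mu^{-n}\zeta-1|$, where $b$ is
the leading coefficient and $\zeta$ runs over the nonzero roots with
multiplicity. The number of roots, their degrees, and their heights are all at
most $\poly$. If $\mu^n=\zeta$, then $n=h(\zeta)/h(\mu)\le\poly$. For larger
$n$, apply Theorem~\ref{thm:baker} to each factor and use $|b|\ge2^{-\poly}$.
\end{proof}

\paragraph{Multiplicative Relations.}
Let $\lambda_1,\dots,\lambda_m$ be tame numbers of modulus $1$, with $m\le4$.
Writing $\mathbf z^{\Bell}=z_1^{\ell_1}\cdots z_m^{\ell_m}$, put
\[
  \Lambda=\{\Bell\in\ZZ^m:\boldsymbol\lambda^{\Bell}=1\},\qquad
  G=\{\mathbf z\in\CC^m:|z_j|=1\text{ for all }j,\
      \mathbf z^{\Bell}=1\text{ for all }\Bell\in\Lambda\}.
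\]

\begin{theorem}[Kronecker, see~\cite{Cas}; Masser~\cite{Mas}]\label{thm:torus}
For every $N$, the points $(\lambda_1^n,\dots,\lambda_m^n)$ with $n\ge N$ form a
dense subset of $G$. The group $\Lambda$ is generated by vectors whose entries
have magnitude at most $\poly$.
\end{theorem}

Since $m$ is bounded, exhaustive search finds such generators in polynomial
time.

\paragraph{The Existential Theory of the Reals.}
For a fixed number of real variables, the solvability of a system of integer
polynomial equations and inequalities can be decided in time polynomial in the
number of polynomials, their degrees, and the bit length of their
coefficients~\cite{Ren}.

\paragraph{Nonnegative Functions.}
Our one analytic tool is the following classical inequality~\cite{Gla}.

\begin{lemma}[Glaeser]\label{lem:glaeser}
If $\varphi:\RR\to[0,\infty)$ is smooth and $\varphi''\le M$ everywhere, with
$M>0$, then $\varphi'(0)^2\le2M\varphi(0)$.
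\end{lemma}

\begin{proof}
Put $t=-\varphi'(0)/M$ in $0\le\varphi(t)\le\varphi(0)+t\varphi'(0)+Mt^2/2$.
\end{proof}

\section{Divergence}

Following~\cite{ACHOW}, a \emph{divergence bound} for a sequence of dominant
modulus $\rho\ge1$ consists of a rational $a>0$ and positive integers $d,N$ such
that, for all $n>N$,
\begin{equation}\label{eq:bounds}
  u_n>\frac{a\rho^n}{n^d}\quad\text{if }\rho>1,\qquad\qquad
  u_n>an^d\quad\text{if }\rho=1.
\end{equation}
A degenerate sequence must first be split into subsequences, as it is
in~\cite{ACHOW}: for example, $3^n+(-3)^n+2^n$ diverges but has no such bound
with $\rho=3$. For degenerate $\uu$, we therefore ask for a
bound~\eqref{eq:bounds} on each class $n\equiv r\pmod L$, with $\rho$ replaced
by $\rho_r$, where $\rho_r^L$ is the dominant modulus of
$\langle u_{Ln+r}\rangle_n$.

\subsection{Divergence Bounds are Computable}\label{sec:main}

\begin{theorem}[\cite{ACHOW}]\label{thm:main}
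Let $\uu$ be a rational LRS, homogeneous or not, that has order at most $5$ or
is simple of order at most $8$. In time polynomial in $\|\uu\|$, one can
determine whether $\uu$ diverges and, if it does, compute divergence bounds.
\end{theorem}

The sequence $\uu$ diverges if and only if all $L$ subsequences of
Proposition~\ref{prop:split} do. Let $\vv$ be one of them. If it has no bases,
then it is zero and does not diverge. Otherwise let $\rho$ denote its dominant
modulus, and let $\nu$ be the largest degree of $P_\gamma$ over its dominant
bases. Separating the terms of size $n^\nu\rho^n$ gives
\begin{equation}\label{eq:lead}
  v_n=n^\nu\rho^n(f_n+\varepsilon_n),\qquad
  f_n=A+\sum_{j=1}^m\re(c_j\lambda_j^n).
\end{equation}
Here $m\le4$, $A$ is real, $c_j\ne0$, $|\lambda_j|=1$, and all these numbers are
tame. Also $A\ne0$ if $m=0$. By Proposition~\ref{prop:split}(c), $-\rho$ is not
a base and the $\lambda_j$ generate a torsion-free group. We list one
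$\lambda_j$ from each conjugate pair, so the $2m+1$ numbers
$1,\lambda_1^{\pm1},\dots,\lambda_m^{\pm1}$ are distinct. In particular, no
$\lambda_j$ is a root of unity.

The error $\varepsilon_n$ is a sum of $O(1)$ terms $cn^j\sigma^n$, with $c$ and
$\sigma$ tame and $j\le9$. In each term, either $|\sigma|=1$ and $j<0$, which
requires $\nu\ge1$, or else $|\sigma|<1$. In the latter case
$t=1-|\sigma|\ge2^{-\poly}$, and $|\sigma|^n\le e^{-tn}\le J!/(tn)^J$ for every
integer $J\ge1$. Taking $J=10$, or $J=d+10$ for any given $d\le\poly$, we obtain
\begin{equation}\label{eq:error}
  |\varepsilon_n|\le\frac{2^{\poly}}{n},\qquad\text{and}\qquad
  |\varepsilon_n|\le\frac{2^{\poly}}{n^{d+1}}\quad\text{if }\nu=0 .
\end{equation}

Define $F:G\to\RR$ by $F(\mathbf z)=A+\sum_j\re(c_jz_j)$, so that
$f_n=F(\lambda_1^n,\dots,\lambda_m^n)$. We can test in polynomial time whether
$F$ takes a negative value. Indeed, this is an existential sentence in $O(1)$
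real variables: the real and imaginary parts of the $z_j$, and one variable for
each real algebraic coefficient, fixed by its minimal polynomial and an
isolating interval. The equations for $G$ have polynomial number, degree, and
size by Theorem~\ref{thm:torus}.

Suppose that $F\ge0$ on $G$, so that $f_n\ge0$ for all $n$. Summing geometric
series shows that the averages of $f_n$ and of $f_n\lambda_j^{-n}$ over $n\le N$
tend to $A$ and $c_j/2$ respectively. Hence $A\ge0$ and $|c_j|\le2A$. If $A$
were zero then $m$ would be zero too, which is excluded. Thus
\begin{equation}\label{eq:mean}
  F\ge0\text{ on }G\quad\Longrightarrow\quad
  A>0\ \text{ and }\ |c_j|\le2A\text{ for all }j.
\end{equation}
In particular, $\rho$ is then itself a base and $\deg P_\rho=\nu$
(compare~\cite{Bra}).

The main step is the following estimate, which we prove in
Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
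If $F\ge0$ on $G$ and $m\le3$, then $f_n\ge n^{-\poly}$ for all $n\ge\poly$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat $\vv$ by the first of the following cases that applies. All the tests
involved take polynomial time.

\medskip\noindent\textbf{Case 1: $\rho<1$, or $\rho=1$ and $\nu=0$.}
Then $\vv$ is bounded and does not diverge.

\medskip\noindent\textbf{Case 2: $F$ takes a negative value.}
By Theorem~\ref{thm:torus}, $\liminf f_n<0$. Since $\varepsilon_n\to0$, we have
$v_n<0$ infinitely often, and $\vv$ does not diverge.

\medskip\noindent\textbf{Case 3: $F\ge0$ and $\nu=0$.}
Here $\rho>1$. By~\eqref{eq:mean} there are $2m+1$ dominant bases, each of
weight $1$. Thus $2m+1\le8$, and so $m\le3$. Proposition~\ref{prop:key} gives
$d\le\poly$ with $f_n\ge n^{-d}$ for $n\ge\poly$. By~\eqref{eq:error},
\[
  v_n\ge\frac{\rho^n}{2n^d}\qquad\text{for }n\ge2^{\poly},
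\]
and $\vv$ diverges.

\medskip\noindent\textbf{Case 4: $F\ge0$ and $\nu\ge1$.}
Here $\rho\ge1$. Let $\delta=A-\sum_j|c_j|$, a tame number.

\smallskip
$\bullet$ If $\delta>0$, then $f_n\ge\delta\ge2^{-\poly}$. By~\eqref{eq:error},
\[
  v_n\ge2^{-\poly}\,n^\nu\rho^n\qquad\text{for }n\ge2^{\poly},
\]
and $\vv$ diverges.

\smallskip
$\bullet$ If $\delta\le0$, we show that $\vv$ does not diverge. As $A>0$, we
have $m\ge1$. By Proposition~\ref{prop:split}(b), $\uu$ is not simple, so
$k\le5$. The bases $\rho\lambda_j^{\pm1}$ have total weight $2m(\nu+1)\ge4$,
while $\rho$ has weight $\nu$ if $\rho=1$ and weight $\nu+1$ otherwise. This
forces $m=\nu=\rho=1$. Now $G$ is the whole unit circle, so $\delta=\min F\ge0$
and $A=|c_1|$. Writing $\lambda_1=e^{2\pi i\theta}$ and $c_1=-Ae^{-2\pi i\psi}$,
we get
\[
  f_n=A\bigl(1-\cos2\pi(n\theta-\psi)\bigr)\le2\pi A\dist(n\theta-\psi,\ZZ).
\]
Since $\theta$ is irrational, Dirichlet's theorem provides reduced fractions
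$p/q$ with $q$ arbitrarily large and $|\theta-p/q|<1/q^2$. For each of them,
choose $n\in[q,2q)$ such that $np/q$ is within $1/q$ of $\psi$ modulo $1$. Then
$\dist(n\theta-\psi,\ZZ)<3/q<6/n$. Hence
$v_n=nf_n+n\varepsilon_n\le12\pi A+2^{\poly}$ for infinitely many $n$.

\medskip
This decides divergence. If all $L$ subsequences diverge, it remains to express
their bounds in the original index $n'=Ln+r$. We have $n\le n'\le2Ln$ and
$\rho^n\ge\rho_r^{n'}/\rho$, where $\rho=\rho_r^L\le2^{\poly}$. So
\eqref{eq:bounds} holds on each residue class with $a=2^{-\poly}$ and
$N=2^{\poly}$, and with $d=\poly$ if $\rho_r>1$ and $d=\nu$ if $\rho_r=1$. These
numbers can be output in polynomial time.

Finally, suppose that $\uu$ is non-degenerate. If its dominant modulus exceeds
$1$, then its dominant bases are characteristic roots with distinct $L$th
powers. None of them cancels in any subsequence, so every $\rho_r$ equals the
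dominant modulus of $\uu$. If that modulus is $1$, then every $\rho_r$ is $1$,
because the subsequences diverge. Either way, the $L$ bounds combine into a
single bound~\eqref{eq:bounds} for $\uu$.
\end{proof}

\subsection{Lower Bounds for Nonnegative Sums}\label{sec:key}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By~\eqref{eq:mean}, $A\ge2^{-\poly}$, so we may divide by $A$ and assume that
$A=1$. Then $|c_j|\le2$ and $0\le f_n\le7$, and in particular
$f_n=O(\sqrt{f_n})$. The case $m=0$ is trivial. For $m\ge1$, it suffices to find
$\mu$ and $R$ as in Lemma~\ref{lem:laurent} such that
\begin{equation}\label{eq:goal}
  R(\mu^n)=O\bigl(\sqrt{f_n}\bigr)\qquad\text{for all }n\ge1 .
\end{equation}

Fix $n$ and write $c_j\lambda_j^n=X_j+iY_j$ with $X_j,Y_j$ real. Then
\[
  f_n=1+\sum_jX_j,\qquad X_j^2+Y_j^2=|c_j|^2\le4 .
\]
If $\mathbf w\in\RR^m\setminus\{0\}$ is orthogonal to $\Lambda$, then the point
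$(\lambda_j^ne^{itw_j})_{j\le m}$ lies in $G$ for all real $t$. Let $\varphi(t)$
be the value of $F$ at this point. Then $\varphi\ge0$, $\varphi(0)=f_n$,
$\varphi'(0)=-\sum_jw_jY_j$, and $\varphi''\le2\sum_jw_j^2$.
Lemma~\ref{lem:glaeser} yields
\begin{equation}\label{eq:deriv}
  \Bigl(\sum_jw_jY_j\Bigr)^2\le4f_n\sum_jw_j^2 .
\end{equation}

Since $\lambda_1$ is not a root of unity, $\Lambda$ has rank less than $m\le3$.
The following three cases are therefore exhaustive.

\medskip\noindent\textbf{(i) $\Lambda$ has rank $0$.}
Take $\mathbf w$ to be the unit vector $\mathbf e_1$ in~\eqref{eq:deriv}. Then
$Y_1^2\le4f_n$, which is~\eqref{eq:goal} with $\mu=\lambda_1$ and
$R(x)=c_1x-\bar c_1x^{-1}$.

\medskip\noindent\textbf{(ii) $\Lambda$ has rank $m-1$.}
Let $\mathbf p\in\ZZ^m$ have coprime entries and be orthogonal to $\Lambda$, and
let $\mathbf b\in\ZZ^m$ satisfy $\mathbf b\cdot\mathbf p=1$. By
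Theorem~\ref{thm:torus}, Cramer's rule, and Euclid's algorithm, both vectors can
be chosen with entries of magnitude at most $\poly$. Thus
$\mu=\boldsymbol\lambda^{\mathbf b}$ is tame. The vector
$\mathbf e_j-p_j\mathbf b$ is orthogonal to $\mathbf p$, so a nonzero multiple
of it lies in $\Lambda$. As there is no torsion, $\lambda_j=\mu^{p_j}$. In
particular, $p_j\ne0$ and $\mu$ is not a root of unity. Hence $f_n=R(\mu^n)$,
where
\[
  R(x)=1+\tfrac12\sum_j\bigl(c_jx^{p_j}+\bar c_jx^{-p_j}\bigr)
\]
has constant term $1$. This gives~\eqref{eq:goal}.

\medskip\noindent\textbf{(iii) $m=3$ and $\Lambda$ has rank $1$.}
Let $\Bell$ generate $\Lambda$. Its entries have magnitude at most $\poly$ by
Theorem~\ref{thm:torus}. Renumber so that $|\ell_1|$ is largest, and for $j=2,3$
put
\[
  \kappa_j=\ell_j/\ell_1\in[-1,1],\qquad
  g_j(x)=|c_j|^2-\kappa_j^2\bigl(|c_1|^2-x^2\bigr).
\]
Taking $\mathbf w=\mathbf e_j-\kappa_j\mathbf e_1$ in~\eqref{eq:deriv} gives
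$(Y_j-\kappa_jY_1)^2\le8f_n$. Consequently
\begin{equation}\label{eq:squares}
  X_j^2-g_j(X_1)=(\kappa_jY_1-Y_j)(\kappa_jY_1+Y_j)=O\bigl(\sqrt{f_n}\bigr).
\end{equation}
We now eliminate $X_2$ and $X_3$. The polynomial
$H(x,y,z)=\bigl((1+x)^2-y-z\bigr)^2-4yz$ satisfies
\[
  H(X_1,X_2^2,X_3^2)=\prod_{\pm,\pm}(1+X_1\pm X_2\pm X_3)=O(f_n),
\]
since one of the four factors is $f_n$ and the others have magnitude at most
$7$. Put $Q(x)=H(x,g_2(x),g_3(x))$. The numbers $X_1$, $X_j^2$, and $g_j(X_1)$
lie in $[-4,4]$, and $H$ is Lipschitz on $[-4,4]^3$. So~\eqref{eq:squares} gives
\[
  Q(X_1)=O\bigl(\sqrt{f_n}\bigr).
\]
This is~\eqref{eq:goal} with $\mu=\lambda_1$ and
$R(x)=Q\bigl((c_1x+\bar c_1x^{-1})/2\bigr)$, whose coefficients are tame.

It remains to check that $R\ne0$, or equivalently, as $c_1\ne0$, that $Q\ne0$.
With $\tau=1-\kappa_2^2-\kappa_3^2$, we have
\[
  Q(x)=(\tau^2-4\kappa_2^2\kappa_3^2)\,x^4+4\tau x^3+(\text{terms of lower degree}).
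\]
If both displayed coefficients vanished, then $\kappa_2^2+\kappa_3^2=1$ and
$\kappa_2\kappa_3=0$, say $\kappa_2=\pm1$ and $\kappa_3=0$. The relation $\Bell$
would read $(\lambda_1\lambda_2^{\pm1})^{\ell_1}=1$. As there is no torsion, we
would have $\lambda_1=\lambda_2^{\mp1}$, whereas these numbers are distinct.
\end{proof}

To illustrate~(iii), take multiplicatively independent $\lambda_1,\lambda_2$ and
$f_n=\frac13|1+\lambda_1^n+\lambda_2^n|^2$. Then $\lambda_3=\lambda_1/\lambda_2$,
every $c_j$ equals $2/3$, and $Q(x)=(1+x)^2(1-x)(1+3x)$. The only root of $Q$ in
the range $|x|\le2/3$ of $X_1$ is $-1/3$. This recovers the fact that $f_n$ can
be close to zero only when $\lambda_1^n$ is close to a primitive cube root of
unity.

\section{Positivity and Ultimate Positivity}

Proposition~\ref{prop:key} also gives a short proof of the following result,
which is due to~\cite{OWsimple} in the homogeneous case and to~\cite{ACHOW} in
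the inhomogeneous case.

\begin{theorem}
Let $\uu$ be a simple rational LRS, either homogeneous of order at most $9$ or
inhomogeneous of order at most $8$. In polynomial time, one can determine
whether $u_n\ge0$ for all large $n$ and, if so, compute a threshold beyond which
this holds. In particular, it is decidable whether $u_n\ge0$ for all $n$.
\end{theorem}

\begin{proof}
Write each nonzero subsequence $\vv$ as in~\eqref{eq:lead}; it has at most nine
bases. If $F$ takes a negative value, then $v_n<0$ infinitely often. Otherwise
$A>0$, and we claim that $v_n\ge0$ for $n\ge2^{\poly}$. If $\nu\ge1$, then $m=0$
by Proposition~\ref{prop:split}(b), so $f_n=A$ and~\eqref{eq:error} applies. If
$\nu=0$ and $m\le3$, combine~\eqref{eq:error} with Proposition~\ref{prop:key}.
If $\nu=0$ and $m=4$, then all nine bases are dominant, so $v_n=\rho^nf_n\ge0$.
\end{proof}

\end{document}
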